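# Berman functions from one limit and one exchange identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki, Hashorva and Michna proved that the Berman function of a stationary max-stable random field exists and has several representations as an expectation. We give a short, self-contained proof in every dimension, for continuous and discrete parameter. One application of dominated convergence gives existence and Berman's formula. The other formulas follow from an exchange identity, which also supplies the finiteness statements previously imported from ergodic theory. The method also improves the Gaussian convergence rate from $o(T^{-\gamma})$ for all $\gamma<1$ to the optimal $O(1/T)$.

## 1. Results and previous work

### Setting

Let $D$ be the space of càdlàg functions $f:\mathbb R^d\to[0,\infty)$, with the $\sigma$-field generated by the evaluations. The path property we use is right continuity: $f(t+u)\to f(t)$ as $u\to0$ in $[0,\infty)^d$. It makes $(f,t)\mapsto f(t)$ jointly measurable. Write $\theta_hf=f(\cdot+h)$.

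Let $Z$ be a random element of $D$ such that
$$
\mathbb E Z(0)=1,\qquad \mathbb E\sup_{[0,1]^d}Z<\infty, \tag{1}
$$
$$
\mathbb E[Z(h)\Phi(Z)]=\mathbb E[Z(0)\Phi(\theta_{-h}Z)],\qquad h\in\mathbb R^d, \tag{2}
$$
for every measurable $\Phi:D\to[0,\infty]$ with $\Phi(cf)=\Phi(f)$ for all $c>0$. These are standing assumptions of [4]. Condition (2) expresses stationarity of the max-stable field with spectral field $Z$; the Appendix derives it for completeness.

For $\eta>0$, let $\lambda_\eta$ be $\eta^d$ times counting measure on $\eta\mathbb Z^d$. Let $\lambda_0$ be Lebesgue measure on $0\mathbb Z^d:=\mathbb R^d$. Put $S_\eta(f)=\int f\,d\lambda_\eta$. Note that $f(0)>0$ implies $S_\eta(f)>0$ for all $\eta\ge0$. We use the conventions $0\cdot\infty=0$ and $1/0=1/\infty=0$.

Fix $\delta\ge0$ and write
$$
G=\delta\mathbb Z^d,\qquad \lambda=\lambda_\delta,\qquad K_T=[0,T]^d\cap G.
$$
For Borel $K\subset G$, $s>0$ and $x\ge0$, define
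$$
L_K(f,s)=\lambda\{t\in K:f(t)>s\},\qquad
\mathcal B(K,x)=\int_0^\infty\mathbb P\{L_K(Z,s)>x\}\,ds.
$$
Abbreviate $L=L_G$, and put
$$
F_x(f)=\int_0^\infty\mathbf 1\{L(f,s)>x\}\,ds,\qquad
g_x(y)=\frac{\mathbf 1\{y>x\}}{y}\quad(0\le y\le\infty).
$$

The *tail field* is $Y=R\Theta$. Here $\Theta$ has law $\mathbb E[Z(0)\mathbf 1\{Z/Z(0)\in\cdot\}]$, and $R$ is independent of $\Theta$ with $\mathbb P\{R>r\}=1/r$ for $r\ge1$.

### Results

**Theorem 1.** *Assume (1) and (2). For all $\delta,x\ge0$, the Berman function*
$$
\mathcal B(x)=\lim_{T\to\infty}T^{-d}\,\mathcal B(K_T,x)
$$
*exists, is finite, and has the following representations.*

**(a)** $\mathcal B(x)=\mathbb E\,g_x(L(Y,1))$.

**(b)** $\displaystyle \mathcal B(x)=\mathbb E\Big[\frac{Z(0)F_x(Z)}{S_\delta(Z)}\Big]=\int_0^\infty\mathbb E\Big[\frac{Z(0)}{S_\delta(Z)}\mathbf 1\{L(Z,s)>x\}\Big]ds.$

**(c)** *Let $\eta>0$, with $\eta\in\delta\mathbb N$ if $\delta>0$. Suppose that for every $r\in G$,*
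$$
0<S_\eta(\theta_rZ)<\infty\quad\text{a.s. on }\{S_0(Z)<\infty\}. \tag{3}
$$
*Then (b) holds with $S_\eta$ in place of $S_\delta$.*

Parts (b) and (c) are the main theorem of [4], Theorem 2.1. Part (a) is its Theorem 2.5. We do not need the assumption $\mathbb P\{S_0(Z)=\infty\}<1$ made there, or the reduction to $S_\delta(Z)>0$ a.s.

**Theorem 2.** **(a)** *Assume (1) and (2). For every bounded Borel $K\subset G$,*
$$
\sup_{x\ge0}\big|\mathcal B(K,x)-\lambda(K)\mathcal B(x)\big|
\le\mathbb E\min\Big(\operatorname*{ess\,sup}_{K}Z,\ \operatorname*{ess\,sup}_{G\setminus K}Z\Big),
$$
*where the essential suprema are taken with respect to $\lambda$.*

**(b)** *Let $Z=\exp(V-\sigma^2/2)$, where $V$ is a continuous centred Gaussian field with stationary increments, $V(0)=0$, and $\sigma^2(t)=\operatorname{Var}V(t)$. If*
$$
\sum_{k\in\mathbb Z^d}(1+|k|_1)\,e^{-\sigma^2(k)/16}<\infty, \tag{4}
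$$
*then, as $T\to\infty$,*
$$
\sup_{x\ge0}\big|T^{-d}\mathcal B(K_T,x)-\mathcal B(x)\big|=O(1/T).
$$

The remaining theorem of [4], Theorem 3.2, gives the rate $o(T^{-\gamma})$ for each fixed $x$ and each $\gamma<1$; see also [2] for $x=0$. One of its hypotheses is $\liminf_{|t|\to\infty}\sigma^2(t)/|t|^\alpha>0$ for some $\alpha>0$. This alone implies (4), so Theorem 2(b) contains that result.

### Previous work

Formula (a), and the device of dividing by the sojourn time, go back to Berman [1]. For $x=0$, $\mathcal B(0)$ is a Pickands constant. In that case (b) and (c) are due to Dieker and Yakir [6] for fractional Brownian motion, and [3] treats general $Z$. The later paper [5] obtains an analogue of (a) for vector-valued Gaussian fields in the course of a double-sum analysis.

To my knowledge, the only proof of Theorem 1 in full generality is that of [4]. It has three stages.

- For (b), it first discards $\{S_\delta=\infty\}$ using [3, Corollary 2.1], which rests on the ergodic theory of stable and max-stable fields. It then splits an integral into a bulk term and two boundary terms and takes two successive limits.
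- For (c), it imports from [3] the equivalence of the conditions $S_\eta(\Theta)<\infty$ for different $\eta$.
- It deduces (a) from (b). This uses the dissipativity criterion of [7], a random-shift representation, a rescaling lemma for $Y$, conditioning on $\{S_0<\infty\}$, and the known case $x=0$.

The rate in [4] is proved separately, by the double-sum method for auxiliary stationary Gaussian fields.

### What is new

We reverse the order and prove (a) first. Since $g_x$ is left-continuous on $(0,\infty]$, including at $\infty$, finite and infinite sojourn times are handled together. Parts (b) and (c) then each take two applications of one exchange identity. The first proves that the relevant integral is finite, and the second gives the formula. No ergodic decomposition, representation theorem, boundary estimate or prior result on Pickands constants is used. The proof of Theorem 1 needs only Tonelli's theorem and monotone and dominated convergence.

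This proof and Theorem 2 are the contributions of the note. The elementary tools are known, and we prove each of them.

- Lemma 3 is a standard reformulation of (2); see [9, 10].
- Lemma 4 is a form of Neveu's exchange formula [12]. Palm calculus was applied to tail fields by Planinić [13] and Last [11].
- For $d=1$ and $\delta=x=0$, identity (7) appears in Soulier [14, Corollary 2.4 and Lemma 2.5], where it yields $\mathbb E[1/L(Y,1)]<\infty$. Section 3 extends that argument.
- The summation over cosets in (10) is from [3], where it is credited to D. Zaporozhets.

## 2. Shift invariance and exchange

Call a measurable $H:D\to[0,\infty]$ *homogeneous* if $H(cf)=cH(f)$ for all $c\ge0$.

**Lemma 3.** *If $H$ is homogeneous, then $\mathbb EH(\theta_hZ)$ does not depend on $h\in\mathbb R^d$.*

*Proof.* Enumerate $\mathbb Q^d$ as $q_1,q_2,\dots$. Put $\Phi_n(f)=H(f)/f(q_n)$ if $n$ is the first index with $f(q_n)>0$, and $\Phi_n(f)=0$ otherwise. By right continuity, such an index exists unless $f=0$. Hence $H(f)=\sum_nf(q_n)\Phi_n(f)$. Each $\Phi_n$ is scale invariant, so (2) gives
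$$
\mathbb EH(\theta_hZ)=\sum_n\mathbb E[Z(q_n+h)\Phi_n(\theta_hZ)]
=\sum_n\mathbb E[Z(0)\Phi_n(\theta_{-q_n}Z)].\qquad\square
$$

**Lemma 4 (exchange).** *Fix a group $\rho\mathbb Z^d$, $\rho\ge0$, and write $\bar a(f)=\int a(\theta_tf)\,\lambda_\rho(dt)$. For every pair $(a,b)$ of homogeneous functionals,*
$$
\mathbb E\Big[\frac{a(Z)\,\bar b(Z)}{\bar a(Z)}\Big]=\mathbb E\big[b(Z);\ 0<\bar a(Z)<\infty\big]. \tag{5}
$$

*Proof.* Let $t\in\rho\mathbb Z^d$. The functional $f\mapsto a(f)b(\theta_tf)/\bar a(f)$ is homogeneous, and $\bar a\circ\theta_{-t}=\bar a$. Lemma 3 with $h=-t$ gives
$$
\mathbb E\Big[\frac{a(Z)b(\theta_tZ)}{\bar a(Z)}\Big]
=\mathbb E\Big[\frac{a(\theta_{-t}Z)b(Z)}{\bar a(Z)}\Big].
$$
Integrate with respect to the symmetric measure $\lambda_\rho(dt)$. $\square$

Below, $e(f)=f(0)$, so that $\bar e=S_\rho$.

## 3. Existence, finiteness and Theorem 1(a)

For measurable $\Phi\ge0$, the substitution $s=Z(0)/r$ gives
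$$
\mathbb E\Phi(Y)=\mathbb E\Big[Z(0)\int_1^\infty\Phi\Big(\frac{rZ}{Z(0)}\Big)\frac{dr}{r^2}\Big]
=\mathbb E\int_0^{Z(0)}\Phi(Z/s)\,ds.
$$
The last integral is a homogeneous functional of $Z$, so by Lemma 3 we may replace $Z$ by $\theta_hZ$. Taking $\Phi(f)=g_x(L_{K-h}(f,1))$, we obtain for every $h\in G$ and Borel $K\subset G$
$$
\mathbb E\int_0^\infty\mathbf 1\{Z(h)>s\}\,g_x(L_K(Z,s))\,ds=\mathbb E\,g_x(L_{K-h}(Y,1)). \tag{6}
$$
Let $K$ be bounded and integrate over $h\in K$. Since $y\,g_x(y)=\mathbf 1\{y>x\}$ for finite $y$, this gives
$$
\mathcal B(K,x)=\int_K\mathbb E\,g_x(L_{K-h}(Y,1))\,\lambda(dh). \tag{7}
$$

We now choose a uniform point $h_T$ of $K_T$ so that the windows $W_T=K_T-h_T$ are nested. Let $U$ be uniform on $(0,1)^d$ and independent of $Y$.

- If $\delta=0$, take $h_T=TU$. Then $W_T=\prod_i[-TU_i,\,T(1-U_i)]$.
- If $\delta>0$, put $n=\lfloor T/\delta\rfloor+1$ and take $h_T=\delta\lfloor nU\rfloor$, coordinatewise. Then $W_T=\delta\prod_i\{-\lfloor nU_i\rfloor,\dots,n-1-\lfloor nU_i\rfloor\}$. When $n$ increases by one, each $\lfloor nU_i\rfloor$ increases by zero or one.

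In both cases $W_T\uparrow G$. Hence $\varepsilon_T:=L_{W_T}(Y,1)$ increases to $L(Y,1)$, and (7) reads
$$
\frac{\mathcal B(K_T,x)}{\lambda(K_T)}=\mathbb E\,g_x(\varepsilon_T). \tag{8}
$$

Almost surely $\varepsilon_1>0$, because $Y(0)>1$, $Y$ is right-continuous, and $W_1$ is a neighbourhood of $0$ in $G$. The function $g_x$ is left-continuous on $(0,\infty]$, so $g_x(\varepsilon_T)\to g_x(L(Y,1))$ a.s.

For $T\ge1$ we have $g_x(\varepsilon_T)\le1/\varepsilon_1$. This bound is integrable by (8) itself, with $T=1$ and $x=0$:
$$
\mathbb E\frac1{\varepsilon_1}=\frac{\mathcal B(K_1,0)}{\lambda(K_1)}
\le\frac{\mathbb E\sup_{[0,1]^d}Z}{\lambda(K_1)}<\infty.
$$
Since $\lambda(K_T)/T^d\to1$, dominated convergence in (8) proves existence, finiteness and (a). $\square$

## 4. Proof of Theorem 1(b)

The two expressions in (b) agree by Tonelli's theorem. As $x\downarrow0$ we have $g_x\uparrow g_0$ and $F_x\uparrow F_0$. By (a) and monotone convergence, it therefore suffices to treat $x>0$.

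Work on the group $G$ with the homogeneous functional
$$
a(f)=\int_0^\infty\mathbf 1\{f(0)>s\}\,g_x(L(f,s))\,ds.
$$
By (a) and (6), $\mathbb Ea(Z)=\mathcal B(x)$. By Tonelli's theorem,
$$
\bar a(f)=\int_0^\infty\mathbf 1\{x<L(f,s)<\infty\}\,ds.
$$
This is finite for every $f$. Indeed, either $L(f,s)=\infty$ for all $s$, or $L(f,s)\to0<x$ as $s\to\infty$, by continuity of $\lambda$ from above. Also, $a(f)>0$ implies $\bar a(f)>0$ and $S_\delta(f)>0$.

Apply (5) to the pair $(a,e)$:
$$
\mathbb E\Big[\frac{a(Z)S_\delta(Z)}{\bar a(Z)}\Big]\le\mathbb EZ(0)=1.
$$
Hence $0<S_\delta(Z)<\infty$ a.s. on $\{a(Z)>0\}$. Now apply (5) to the pair $(e,a)$:
$$
\mathbb E\Big[\frac{Z(0)\,\bar a(Z)}{S_\delta(Z)}\Big]
=\mathbb E\big[a(Z);\,0<S_\delta(Z)<\infty\big]=\mathbb Ea(Z)=\mathcal B(x).
$$
Only the event $\{S_\delta(Z)<\infty\}$ contributes to the left side. On it, $L(Z,s)\le S_\delta(Z)/s<\infty$ for all $s>0$, so $\bar a(Z)=F_x(Z)$. $\square$

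## 5. Proof of Theorem 1(c)

We first show that, almost surely on $\{Z(0)>0\}$,
$$
S_\delta(Z)<\infty\iff S_0(Z)<\infty\iff S_\eta(Z)<\infty. \tag{9}
$$
For $\rho>0$, work on $\rho\mathbb Z^d$ with $m(f)=\rho^{-d}\int_{[0,\rho)^d}f(t)\,dt$. Then $\bar m=S_0$, and (5) for the pair $(e,m)$ gives
$$
\mathbb E\Big[\frac{Z(0)S_0(Z)}{S_\rho(Z)}\Big]\le\mathbb E\,m(Z)=1.
$$
So, a.s. on $\{Z(0)>0\}$, finiteness of $S_\rho(Z)$ forces finiteness of $S_0(Z)$. Conversely, $S_0(Z)<\infty$ implies $S_\eta(Z)<\infty$ a.s. by (3). If $\delta>0$, it also implies $S_\delta(Z)<\infty$ a.s., because $S_\delta(Z)$ is an average of finitely many sums $S_\eta(\theta_rZ)$ with $r\in G$. This proves (9).

Now work on $G$ with the homogeneous functional $b(f)=f(0)F_x(f)/S_\eta(f)$. The set $C=G\cap[0,\eta)^d$ has $\lambda(C)=\eta^d$, and its translates by $\eta\mathbb Z^d$ partition $G$. The functional $F_x$ is $G$-invariant, and $S_\eta$ is $\eta\mathbb Z^d$-invariant. Hence, a.s. on $\{S_0(Z)<\infty\}$,
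$$
\bar b(Z)=F_x(Z)\int_C\frac{\sum_{j\in\eta\mathbb Z^d}Z(r+j)}{S_\eta(\theta_rZ)}\,\lambda(dr)=F_x(Z), \tag{10}
$$
since by (3) and Tonelli's theorem the integrand equals $\eta^{-d}$ for $\lambda$-almost every $r$.

Finally, (5) for the pair $(e,b)$ states that
$$
\mathbb E\Big[\frac{Z(0)\,\bar b(Z)}{S_\delta(Z)}\Big]=\mathbb E\big[b(Z);\,0<S_\delta(Z)<\infty\big].
$$
The left side is $\mathcal B(x)$, by (9), (10) and part (b). The right side is $\mathbb Eb(Z)$ by (9), because $b(Z)>0$ requires $Z(0)>0$ and $S_\eta(Z)<\infty$. This proves (c) and completes the proof of Theorem 1. $\square$

## 6. Proof of Theorem 2

**(a)** Take (6) with $G$ in place of $K$, and integrate over $h\in K$. By Theorem 1(a),
$$
\lambda(K)\mathcal B(x)=\mathbb E\int_0^\infty L_K(Z,s)\,g_x(L(Z,s))\,ds.
$$
By definition,
$$
\mathcal B(K,x)=\mathbb E\int_0^\infty\mathbf 1\{L_K(Z,s)>x\}\,ds.
$$
Both integrands lie in $[0,1]$. They agree if $L_K(Z,s)=0$ or $L_{G\setminus K}(Z,s)=0$. So they can differ only when $s$ is below both essential suprema, which gives the bound.

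**(b)** We use Fernique's theorem [8]: a centred Gaussian random element $V$ of a separable Banach space satisfies $\mathbb E\exp(\alpha\|V\|^2)<\infty$ for some $\alpha>0$. Put $M_k=\sup_{k+[0,1]^d}Z$. Applied in $C([0,1]^d)$, the theorem gives $\mathbb EM_0^2<\infty$. In particular (1) holds. Condition (2) is checked in the Appendix.

By Lemma 3 and $Z(0)=1$, we have $\mathbb E[M_k^2/Z(k)]=\mathbb EM_0^2$. Also $\mathbb E[Z(k)^{1/2}]=e^{-\sigma^2(k)/8}$. Since $\min(M_0,M_k)\le(M_0M_k)^{1/2}$, Hölder's inequality gives
$$
\begin{aligned}
\mathbb E\min(M_0,M_k)
&\le(\mathbb EM_0^2)^{1/4}\Big(\mathbb E\frac{M_k^2}{Z(k)}\Big)^{1/4}\big(\mathbb E[Z(k)^{1/2}]\big)^{1/2}\\
&=(\mathbb EM_0^2)^{1/2}e^{-\sigma^2(k)/16}.
\end{aligned} \tag{11}
$$

Let $T\ge1$ and $n=\lfloor T\rfloor$. The unit cubes indexed by $I=\{0,\dots,n\}^d$ cover $K_T$. Those indexed by $J=\mathbb Z^d\setminus\{0,\dots,n-1\}^d$ cover $G\setminus K_T$. By part (a) and Lemma 3,
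$$
\sup_{x\ge0}|\mathcal B(K_T,x)-\lambda(K_T)\mathcal B(x)|
\le\sum_{i\in I,\,j\in J}\mathbb E\min(M_i,M_j)
=\sum_{i\in I,\,j\in J}\mathbb E\min(M_0,M_{j-i}).
$$

Fix $k\in\mathbb Z^d$. If $i\in I$ and $i+k\in J$, then $i_l+k_l\notin\{0,\dots,n-1\}$ for some coordinate $l$, which leaves at most $|k_l|+1$ values of $i_l$. So at most $(d+|k|_1)(n+1)^{d-1}$ pairs have $j-i=k$. By (11), the double sum is at most
$$
(T+1)^{d-1}(\mathbb EM_0^2)^{1/2}\sum_{k\in\mathbb Z^d}(d+|k|_1)\,e^{-\sigma^2(k)/16},
$$
which is $O(T^{d-1})$ by (4). Since $T^d\le\lambda(K_T)\le(T+\delta)^d$ and $\mathcal B(x)\le\mathcal B(0)<\infty$, dividing by $T^d$ finishes the proof. $\square$

The order $1/T$ cannot be improved, as the example in [4, Remark 3.3] shows. Take $d=1$, $\delta=x=0$ and $V(t)=\sqrt2\,tN$, with $N$ standard normal. Splitting according to $N<0$, $0\le N\le\sqrt2\,T$ and $N>\sqrt2\,T$ gives
$$
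\mathcal B([0,T],0)=\mathbb E\sup_{0\le t\le T}e^{\sqrt2\,tN-t^2}=\frac12+\frac T{\sqrt\pi}+\frac12.
$$
The error $T^{-1}\mathcal B([0,T],0)-\mathcal B(0)$ is therefore exactly $1/T$.

## Appendix. The standing hypothesis (2)

Both facts below are known [9] and are taken as given in [4].

**Stationary max-stable fields.** Let $Z$ be a spectral field of a stationary max-stable field $X$ with unit Fréchet margins. For points $t_1,\dots,t_p$ and numbers $u_1,\dots,u_p>0$, put $N_h=\max_iZ(t_i+h)/u_i$. Then
$$
\mathbb P\{X(t_i+h)\le u_i\text{ for all }i\}=\exp(-\mathbb EN_h),
$$
so the expectation of any such maximum is independent of $h$. The probability measure
$$
\mu_h(A)=\int_0^\infty\mathbb P\{Z(h)>s,\ \theta_hZ/s\in A\}\,ds
$$
gives the set $\{f:f(t_i)\le u_i\text{ for all }i\}$ the mass $\mathbb E\max(Z(h),N_h)-\mathbb EN_h$, which is again independent of $h$. These masses determine $\mu_h$, so $\mu_h=\mu_0$. Integrating $\Phi\circ\theta_{-h}$ against both measures gives (2).

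**Log-Gaussian fields.** Let $Z$ be as in Theorem 2(b). Under the probability measure $Z(h)\,d\mathbb P$, the field $V$ is Gaussian with unchanged covariance and with mean
$$
\operatorname{Cov}(V(t),V(h))=\tfrac12\big(\sigma^2(t)+\sigma^2(h)-\sigma^2(t-h)\big).
$$
So $\log(Z(t)/Z(h))$ has mean $-\sigma^2(t-h)/2$ and the covariance of $V(\cdot-h)$. Thus $Z/Z(h)$ under this measure has the law of $\theta_{-h}Z$ under $\mathbb P$. Since $Z(0)=1$, this is (2).
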